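# Scheduling the Newest Flows First to Optimize Average Response Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider unit flows that arrive over time at a switch with capacitated ports, where each flow must use its input port and its output port in the same round. Jahanjou, Rajaraman and Stalfa showed that, for every positive integer $c$, the average response time of $n$ such flows can be approximated within $1+O(\log n)/c$ if port capacities are multiplied by $1+c$. Their algorithm is offline and rounds a sequence of linear programs.

We prove a stronger form of this theorem by a short counting argument. With the same capacities, the greedy rule that serves the newest flows first has ratio at most $\max\{1,4/(1+c)\}\le 1+1/c$. The rule is online, and its analysis uses no outside results.

## 1 Introduction

A datacenter network is often modeled as one non-blocking switch, in which bandwidth is limited only at the ports. A flow is then an edge of a bipartite graph, and in each round the scheduler picks a set of edges that respects the capacities of the vertices. A basic measure of service is a flow's *response time*, the time from its release to its completion.

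The main theorem of Jahanjou, Rajaraman and Stalfa [7, Theorem 1] approximates the average response time of unit flows using augmented capacities. Its proof adapts the iterative rounding of Bansal and Kulkarni [1]. It solves $O(\log n)$ linear programs, bounds the overload that each one adds to every interval of time, and repairs the overload by replicating ports and decomposing blocks of rounds into matchings. In this paper, we replace all of these steps with one greedy rule and one lemma.

### 1.1 Results

Our results hold for $n$ unit flows, arbitrary port capacities and release times, and every positive integer $c$.

- We give a deterministic $O(n^2)$-time algorithm that multiplies capacities by $1+c$ and achieves average response time at most $\max\{1,4/(1+c)\}$ times the optimum for the original capacities. This ratio is $2$ for $c=1$, $4/3$ for $c=2$, and $1$ for $c\ge3$. It never exceeds $1+1/c$, so we obtain [7, Theorem 1] with $O(\log n)$ replaced by $1$.
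- The algorithm is online, and the same ratio bounds its number of waiting flows after every round.

Both results appear in Section 3. The idea is that while a flow waits, one of its two ports is full at least half of the time. With doubled capacity, that port serves at least as many flows in this period as the optimum can. Since the newest flows go first, all of these flows were also *released* in this period, so the optimum cannot have served them earlier. Hence, for each waiting flow that the optimum serves in this period, it must leave behind a flow that the algorithm has served.

### 1.2 Related Work

**Average response time.** Apart from [7], the closest work is that of Dinitz and Moseley [4], who use dual fitting to analyze a greedy online algorithm at speed $2+\varepsilon$, allowing general sizes and weights. For unit demands and capacities, their analysis gives first-in first-out a ratio of $2(c+1)/(c-1)$ when $c\ge2$; see [10, Table 1]. This bound does not cover $c=1$, and it does not tend to $1$ as $c$ grows. Jäger, Lindermayr and Zondervan [6] recently obtained a nonclairvoyant algorithm, again at speed $2+\varepsilon$. Without augmentation, online algorithms have unbounded competitive ratio [4, 7].

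Another route to the offline theorem is the iterative relaxation algorithm of Király, Lau and Singh [9] for degree-bounded matroid bases. Applied to the partition matroid in which each flow chooses a round, it matches the optimal cost with one extra unit of capacity per port. That route again solves a sequence of linear programs and analyzes their extreme points, and we do not use it.

**Techniques.** The observation that a waiting flow always has a busy endpoint is standard for maximal matchings. It underlies the throughput theorem of Dai and Prabhakar [3] for speedup two. Priority for recent arrivals was used by Chuang, Goel, McKeown and Prabhakar [2], together with stable matchings, to emulate an output-queued switch at speedup two. It also appears in the processor-sharing algorithm of Edmonds and Pruhs [5]. Pa, Rajaraman and Stalfa [10] bound maximum response time by counting the arrivals at one port during one interval. Comparing backlogs at each moment is a standard method in resource augmentation [8]. Our contribution is Lemma 3.1, which combines these ideas to bound average response time.

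## 2 Problem Definitions and Notation

We use the model of [7] with unit demands. A switch has a set $P$ of input and output ports, and each port $p$ has a positive integer *capacity* $c_p$. There is a set $F$ of $n$ flows. Each flow $e$ has one input port, one output port, and a *release time* $r_e\in\mathbb N$. Several flows may have the same two ports. We write $F_p$ for the set of flows that use port $p$.

A *schedule* $\sigma$ assigns to each flow $e$ an integer round $\sigma(e)\ge r_e$. It has *blowup* $k$ if, for every port $p$, each round receives at most $kc_p$ flows of $F_p$. The *response time* of $e$ is $\sigma(e)+1-r_e$. Let $R(\sigma)$ be the total response time, and let $\mathrm{OPT}$ be its minimum over schedules of blowup $1$. Total and average response time differ by the factor $n$, so we work with the total.

The *backlog* of $\sigma$ after round $t$ is
$$W_t(\sigma)=\{e\in F: r_e\le t<\sigma(e)\}.$$
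A flow $e$ belongs to the backlog for exactly $\sigma(e)-r_e$ values of $t$, and so
$$R(\sigma)=n+\sum_t |W_t(\sigma)|. \tag{1}$$

## 3 Average Response Time

Fix a positive integer $c$ and put $k=1+c\ge2$. Section 3.1 defines the algorithm and compares it with an arbitrary schedule after a single round. Section 3.2 sums this comparison over all rounds.

### 3.1 A greedy approach

**NewestFirst.** In each round, examine the released, unscheduled flows from the latest release time to the earliest, breaking ties arbitrarily. Schedule the examined flow $e$ in this round unless one of its ports $p$ already carries $kc_p$ flows in this round. In that case, we say that $p$ *blocks* $e$ in this round.

The resulting schedule has blowup $k$ by construction. When $p$ blocks $e$, the $kc_p$ flows that fill $p$ were examined before $e$, so they were all released at or after time $r_e$. This is the only property of the order that we need.

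**Lemma 3.1.** *Let $\sigma$ be the schedule of NewestFirst, let $\sigma^*$ be any schedule of blowup $1$, and let $t$ be any round. Define*
$$X=\{e:\sigma^*(e)\le t<\sigma(e)\},\qquad Y=\{e:\sigma(e)\le t<\sigma^*(e)\}.$$
*Then $|X|\le \frac4k\,|Y|$.*

*Proof.* A flow $e\in X$ is blocked in each of the rounds $r_e,\dots,t$. Charge $e$ to one of its two ports that blocks it in at least half of these rounds. Let $X_p$ be the set of flows charged to port $p$. We claim that
$$\tfrac k2\,|X_p|\le |Y\cap F_p|. \tag{2}$$

We may assume that $X_p$ is nonempty. Let $e$ be an earliest-released flow of $X_p$, and let $L=t-r_e+1$. Let $B$ be the set of flows $f\in F_p$ with $r_f\ge r_e$ and $\sigma(f)\le t$. Port $p$ blocks $e$ in at least $L/2$ of the rounds $r_e,\dots,t$, and each time it carries $kc_p$ flows of $B$. Therefore
$$|B|\ge \tfrac k2\,c_pL. \tag{3}$$

The sets $X_p$ and $B\setminus Y$ are disjoint, since $\sigma$ schedules the first after round $t$ and the second by round $t$. Every flow in either set uses $p$, is released at or after $r_e$, and is scheduled by $\sigma^*$ no later than round $t$. So $\sigma^*$ sends all of these flows through $p$ in the $L$ rounds $r_e,\dots,t$, which gives
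$$|X_p|+|B\setminus Y|\le c_pL. \tag{4}$$

By (4), (3) and $k\ge2$,
$$\tfrac k2\,|X_p|\;\le\;\tfrac k2\,c_pL-\tfrac k2\,|B\setminus Y|\;\le\;|B|-|B\setminus Y|\;=\;|B\cap Y|.$$
Since $B\subseteq F_p$, this proves (2).

Now sum (2) over all ports. Each flow of $X$ is charged once and each flow of $Y$ has two ports, so $\frac k2|X|\le 2|Y|$. ∎

### 3.2 Getting the approximation ratio

**Theorem 1.** *For every positive integer $c$ and every set of $n$ unit flows on a switch, NewestFirst computes, online and in $O(n^2)$ time, a schedule $\sigma$ of blowup $1+c$ such that*
$$R(\sigma)\;\le\;\max\Big\{1,\frac4{1+c}\Big\}\cdot\mathrm{OPT}\;\le\;\Big(1+\frac1c\Big)\cdot\mathrm{OPT}.$$

*Proof.* The first flow examined in a round is always scheduled. Hence every flow is eventually scheduled, and at most $n$ rounds have a flow to examine. We skip the other rounds by moving to the next release time. Keeping the waiting flows in order of release, we spend $O(n)$ operations on each remaining round, and $O(n^2)$ in total.

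Let $\sigma^*$ be an optimal schedule of blowup $1$, and let $\alpha=\max\{1,4/k\}$. Fix a round $t$ and put $Z=W_t(\sigma)\cap W_t(\sigma^*)$. The sets of Lemma 3.1 are $X=W_t(\sigma)\setminus Z$ and $Y=W_t(\sigma^*)\setminus Z$, so
$$|W_t(\sigma)|=|Z|+|X|\le |Z|+\tfrac4k|Y|\le\alpha\,|W_t(\sigma^*)|.$$
Summing over $t$ and applying (1) gives
$$R(\sigma)\le n+\alpha\,(\mathrm{OPT}-n)\le\alpha\cdot\mathrm{OPT}.$$
Finally, $\alpha\le1+1/c$ because $4c\le(1+c)^2$. ∎

**Remark 3.2.** The proof never distinguishes input ports from output ports. Theorem 1 therefore also holds when the flows are the edges of any loopless multigraph with vertex capacities.

## 4 Open Problems

We have shown that a greedy rule with doubled capacities achieves average response time within a factor of two of optimal. Two directions remain.

**Less augmentation.** By the lower bounds of [4, 7], two is the smallest integer blowup that permits a bounded competitive ratio. When port capacities are large, fractional blowups are also meaningful. Is there an online algorithm with a constant ratio at blowup $1+\varepsilon$? Our argument also leaves untouched the question, raised in [7], of a polylogarithmic offline approximation with no augmentation.

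**Weights and general demands.** Lemma 3.1 trades one flow for another, which relies on all flows having the same demand and the same weight. Can a similar count give a constant ratio at blowup exactly two for weighted response time, or for flows of different sizes?
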